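# A short proof that $\mathscr C^{\exp}$-class distributions are WF-holonomic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Cluckers proved that the wave front set of a $p$-adic distribution of $\mathscr C^{\exp}$-class lies in a finite union of conormal bundles of definable submanifolds. We give a short direct proof, which treats the semi-algebraic and subanalytic cases together and does not invoke resolution of singularities. We read off a definable isotropic set containing the wave front set from the phases of a wave packet transform.

## 1. Introduction

### The theorem

Let $F$ be a finite extension of $\mathbb Q_p$, with valuation ring $\mathcal O$, maximal ideal $\mathcal M$, residue field of size $q$, and norm $|x|=q^{-\operatorname{ord}x}$. Fix an additive character $\psi$ that is trivial on $\mathcal M$ and nontrivial on $\mathcal O$. The norm of a vector or differential form is the maximum of the norms of its coefficients. A *ball* in $F^n$ is a set $B(x,r)=x+r\mathcal O^n$ with $r\in F^\times$. It has radius $|r|$ and volume $|r|^n$.

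Throughout, *definable* means either semi-algebraic or subanalytic, with parameters from $F$. A *definable manifold* is a definable analytic submanifold of some $F^n$, of pure dimension. For a definable set $Z$, the $\mathbb C$-algebra $\mathscr C^{\exp}(Z)$ is generated by the functions $|f|$, $\operatorname{ord}g$ and $\psi(h)$, where $f,h:Z\to F$ and $g:Z\to F^\times$ are definable.

Let $X\subset F^n$ be a definable manifold. A *distribution* $\xi$ on $X$ is a linear functional on the space $\mathcal S(X)$ of locally constant, compactly supported functions. Put

$$
D_\xi(x,r)=\begin{cases}\xi(\mathbf 1_{X\cap B(x,r)})&\text{if }X\cap B(x,r)\text{ is compact},\\0&\text{otherwise.}\end{cases}
$$

The distribution is of *$\mathscr C^{\exp}$-class* if $D_\xi\in\mathscr C^{\exp}(X\times F^\times)$.

The wave front set is defined in any analytic chart [He, CHLR]. A pair $(x_0,\eta_0)$ with $\eta_0\ne0$ lies outside $\mathrm{WF}(\xi)$ if and only if there are neighbourhoods $U_0$ of $x_0$ and $V_0$ of $\eta_0$ such that, for each $\varphi\in\mathcal S(U_0)$, there is $N$ with

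$$
\xi\big(\varphi\,\psi(\lambda\langle\,\cdot\,,\eta\rangle)\big)=0\qquad\text{for all }\eta\in V_0\text{ and }|\lambda|>N.
$$

The set $\mathrm{WF}(\xi)\subset T^*X$ is conic, that is, stable under multiplying covectors by $F^\times$.

**Theorem** (Aizenbud–Cluckers [AC]). *Let $\xi$ be a distribution of $\mathscr C^{\exp}$-class on a definable manifold $X\subset F^n$. Then $\mathrm{WF}(\xi)$ is contained in the union of the conormal bundles of finitely many definable submanifolds $Y_j\subset X$.*

In particular, $\xi$ is analytically WF-holonomic. In the semi-algebraic case it is algebraically WF-holonomic, because $X$ and the $Y_j$ have the same dimensions as their Zariski closures [vdD].

### Previous work

Aizenbud and Drinfeld [AD] introduced WF-holonomicity and proved it for Fourier transforms of algebraic measures, using resolution of singularities. Cluckers, Halupczok, Loeser and Raibaut [CHLR] introduced $\mathscr C^{\exp}$-class distributions and proved that they are smooth on a dense open set. A real counterpart of the theorem is proved in [ACRS], and [C] is a recent survey.

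The only earlier proof of the theorem that I know is the one in [AC]. It uses:

- a resolution theorem for subanalytic functions by alterations, derived from Hironaka's theorem;
- a regularization theorem for distributions, built on definable partitions of unity;
- generic smoothness and push-forward theorems from [CHLR] and [AD];
- an analysis of monomial phases, carried out in a joint induction with the theorem;
- a separate argument to pass from the subanalytic to the semi-algebraic case.

### What is new

The contribution of this paper is a proof that uses none of these five ingredients. Its inputs are four standard facts about definable functions and their integrals, listed in §2. None of them concerns distributions or wave front sets.

Let $\alpha=\sum_j\eta_j\,dx_j$ be the canonical one-form on $F^{2n}=T^*F^n$. Testing $\xi$ against a wave packet at $z=(x,\eta)$ with frequency $\eta/t$ gives a $\mathscr C^{\exp}$-function

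$$
W_t(z)=\sum_i a_{i,t}(z)\,\psi\big(h_{i,t}(z)/t\big).
$$

For every distribution, $W_t$ oscillates near $z$ with frequency exactly $\alpha_z/t$. So if $W_t(z)\neq0$, some $dh_{i,t}$ must be close to $\alpha$ at a point near $z$. Letting $t\to0$ shows that, along the wave front set, $\alpha$ is a limit of exact forms. Definability then forces $d\alpha$ to vanish there, and the theorem follows.

Several ingredients are borrowed ideas. Detecting wave front sets by wave packets is classical over $\mathbb R$ [CF, Fo]. Identity (3) below is the quasi-periodicity of the Weil–Zak transform [W]. The Jacobian property is used to control oscillation in [CGH]. Proposition 3 and the argument of §6 are modelled on facts about real subanalytic isotropic sets [KS, §8.3].

## 2. Standard facts

Closure, compactness and (Fréchet) differentiability are first-order notions, so they give definable conditions in definable families. We set $\partial_jg=0$ at points where $g$ is not differentiable. The partial derivatives of a definable family are then again definable families.

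**(C) Choice.** *Every definable surjection has a definable section.* See [CCL, Cor. 3.5].

**(D) Dimension.** *The domain of a definable map has a finite partition into definable manifolds on which the map is analytic. The dimension of a finite union of definable sets is the maximum of their dimensions. For nonempty definable $Z$ one has $\dim(\overline Z\setminus Z)<\dim Z$.*

See [DvdD, §3] and [CCL, Thm. 3.3], and [CDL] for the inequality. In particular, a definable subset of a definable manifold $Y$ either has interior in $Y$, or has smaller dimension and is nowhere dense. Also, a definable function on an open set is analytic on a dense open definable subset.

**(J) One-variable cell decomposition with the Jacobian property.** *Let $g_b:F\to F$, $b\in P$, be a definable family. There are finitely many definable functions $c_\nu:P\to F$, called centres, and a constant $0<\kappa<1$ with the following property. Suppose that a ball $\Delta\subset F$ has radius at most $\kappa\operatorname{dist}(\Delta,c_\nu(b))$ for all $\nu$. Then $g_b$ is differentiable on $\Delta$, both $|g_b|$ and $|g_b'|$ are constant on $\Delta$, and*

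$$
|g_b(u)-g_b(v)|=|g_b'|\,|u-v|\qquad(u,v\in\Delta).
$$

Indeed, [CCL, Thm. 3.3] gives a cell decomposition on whose balls $|g_b|$ is constant. By [CCL, Cor. 3.7 and Prop. 3.11], the latter due to Cluckers and Lipshitz, there is another on whose balls the remaining assertions hold. Take the centres of both. For $\kappa$ small, $\Delta$ lies in a single ball of a cell of each decomposition [CCL, 3.2].

**(I) Integration.** *If $f\in\mathscr C^{\exp}(P\times F^n)$ and each $f(b,\cdot)$ is integrable, then $b\mapsto\int f(b,y)\,dy$ belongs to $\mathscr C^{\exp}(P)$.*

See [CL, §8.6] and [CGH, Thm. 3.2.1]. We use this once, with each $f(b,\cdot)$ in $\mathcal S(F^n)$.

## 3. Regular balls

Call an $F$-valued function $g$ *regular* on a ball $B\subset F^m$ if:

- $g$ is differentiable on $B$;
- $|g|,|\partial_1g|,\dots,|\partial_mg|$ are constant on $B$;
- $|g(s)-g(s')|=|\partial_jg|\,|s-s'|$ whenever $s,s'\in B$ differ only in the $j$-th coordinate.

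This is a first-order condition, and it passes to smaller balls. If $g$ is regular on a ball $B$ of radius $\delta$, then

$$
|dg|\le |g|/\delta\quad\text{on }B,\tag{1}
$$

$$
\int_B\psi(g(s))\,ds=0\quad\text{if }|dg|\ge1/\delta\text{ on }B.\tag{2}
$$

For (1), take $|s-s'|=\delta$ in the definition.

For (2), choose $j$ with $\rho=|\partial_jg|\ge1/\delta$. On a slice of $B$ parallel to the $j$-th axis, $g$ multiplies distances by $\rho$. It therefore maps the slice into a ball $\Delta'$ of radius $\rho\delta\ge1$. It also induces an injection from the sub-balls of radius $1/(q\rho)$ of the slice to the cosets of $\mathcal M$ in $\Delta'$. Both sets have $q\rho\delta$ elements, so this is a bijection. Since $\psi$ sums to zero over these cosets, the integral over each slice vanishes.

**Lemma 1.** *Consider finitely many definable families $g_t:U\to F$, indexed by $t\in F^\times$, on a ball $U\subset F^m$. There is a ball $B\subset U$, independent of $t$, on which all the $g_t$ are regular for all sufficiently small $t$.*

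*Proof.* Extend the functions by zero outside $U$. Apply (J) to each of the functions $g_t,\partial_1g_t,\dots,\partial_mg_t$ in each variable $s_j$, treating $t$ and the other variables as parameters. Let $\kappa$ be the smallest of the resulting constants.

Let $Z\subset U\times F^\times$ consist of the pairs $(s,t)$ such that some $s_j$ equals one of the corresponding centres, or some $g_t$ is not differentiable at $s$. By (D), $\dim Z\le m$. The set $\overline Z\cap(U\times\{0\})$ lies in $\overline Z\setminus Z$, so it has dimension less than $m$. Hence some point of $U\times\{0\}$ is outside $\overline Z$. Thus there is a ball $B'\subset U$ such that $B'\times\{t\}$ misses $Z$ for all small $t$.

Take a ball $B\subset B'$ of radius at most $\kappa\operatorname{rad}(B')$. For small $t$, (J) applies on every axis-parallel slice of $B$, because the centres lie outside the corresponding slice of $B'$. Any two points of $B$ are joined by changing one coordinate at a time, so the norms in question are constant on all of $B$. ∎

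**Lemma 2.** *Consider finitely many definable families $g_b:U\to F$, indexed by $b$ in a definable set $P$, on a ball $U\subset F^m$. There is $\delta>0$ such that, for each $b$, all the $g_b$ are regular on a common ball $B_b\subset U$ of radius $\delta$.*

*Proof.* Otherwise (C) gives a definable map $t\mapsto b(t)$ on $F^\times$ such that no ball of radius $|t|$ works for $b(t)$. For small $t$ this contradicts Lemma 1, applied to the families $g_{b(t)}$. ∎

## 4. Limits of differentials

For $z=(x,\eta)$ and $w=(u,v)$ in $F^{2n}$, we have $\alpha_z(w)=\langle u,\eta\rangle$.

Let $h_t:F^{2n}\to F$, $t\in F^\times$, be a definable family. Define $L(h)$ to be the set of $z\in F^{2n}$ for which there are sequences $t_k\to0$ and $z_k\to z$ such that $h_{t_k}$ is differentiable at $z_k$ and

$$
dh_{t_k}(z_k)\longrightarrow\alpha_z .
$$

Writing this condition with $\varepsilon$'s shows that $L(h)$ is definable.

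**Proposition 3.** *Let $U\subset F^m$ be a ball and $\gamma:U\to F^{2n}$ a definable analytic map with image in $L(h)$. Then $\gamma^*d\alpha$ vanishes on some ball in $U$.*

*Proof.* Fix $(s,t)\in U\times F^\times$. As $z$ ranges over the points where $h_t$ is differentiable, the quantity

$$
\max\big(|t|,\ |z-\gamma(s)|,\ |dh_t(z)-\alpha_{\gamma(s)}|\big)
$$

attains a minimum, since its values lie in $q^{\mathbb Z}$ and are at least $|t|$. By (C), choose a minimizer $z=\gamma_t(s)$ definably. Put

$$
e_t(s)=\big(\gamma_t(s)-\gamma(s),\ dh_t(\gamma_t(s))-\alpha_{\gamma(s)}\big),\qquad
\beta_t=d(h_t\circ\gamma_t)-\gamma^*\alpha .
$$

Since $\gamma(s)\in L(h)$, we have $\liminf_{t\to0}|e_t(s)|=0$ for every $s$.

By Lemma 1 there is a ball $B$, of radius $\delta$ say, on which all coefficients of $e_t$ and $\beta_t$ are regular for small $t$. In particular $|e_t|$ is constant on $B$. So there is a single sequence of values $t\to0$ along which $e_t\to0$ uniformly on $B$. From now on $t$ runs through this sequence.

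By (1) applied to $\gamma_t-\gamma$, we have $d\gamma_t\to d\gamma$ on $B$. The chain rule gives

$$
\beta_t(s)=dh_t(\gamma_t(s))\circ d\gamma_t(s)-\alpha_{\gamma(s)}\circ d\gamma(s)\longrightarrow0\qquad(s\in B).
$$

For each $t$, the function $h_t\circ\gamma_t$ is analytic on a dense open subset of $B$. There $d\beta_t=-\gamma^*d\alpha$, so (1) applied to the coefficients of $\beta_t$ gives

$$
|\gamma^*d\alpha|\le|\beta_t|/\delta .
$$

The left side is continuous and the right side is constant on $B$, so the inequality holds on all of $B$. Now let $t\to0$. ∎

## 5. Wave packets

Let $X\subset F^n$ and $\xi$ be as in the theorem. By (C), choose a definable function $\tau=\tau(t)$ on $F^\times$ with

$$
q^{-2}|t|\le|\tau|^2<|t| .
$$

Then $\tau^2/t\in\mathcal M$, and both $\tau$ and $t/\tau$ tend to $0$ with $t$. For $z=(x,\eta)\in F^{2n}$, define

$$
W_t(z)=\xi\Big(y\mapsto\mathbf 1_{X\cap B(x,\tau)}(y)\,\psi\big(\langle x-y,\eta\rangle/t\big)\Big)
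$$

if $X\cap B(x,\tau)$ is compact, and $W_t(z)=0$ otherwise. We need two properties of $W$.

**Quasi-periodicity.** For all $w\in\mathcal O^{2n}$,

$$
W_t(z+\tau w)=\psi\big(\tau\alpha_z(w)/t\big)\,W_t(z).\tag{3}
$$

Indeed, write $w=(u,v)$. Then $B(x+\tau u,\tau)=B(x,\tau)$, and for $y$ in this ball

$$
\langle x+\tau u-y,\ \eta+\tau v\rangle\equiv\langle x-y,\eta\rangle+\tau\langle u,\eta\rangle\pmod{\tau^2\mathcal O}.
$$

**$W$ is a $\mathscr C^{\exp}$-function of $(t,z)$.** The formula defining $D_\xi(y,r)$ makes sense for all $y\in F^n$, and this extension is still of class $\mathscr C^{\exp}$. It is zero where $X\cap B(y,r)$ is empty, and elsewhere (C) lets us replace $y$ by a definably chosen point of $X\cap B(y,r)$.

Choose a definable $r=r(t,\eta)\in F^\times$ with $|r|\le|\tau|$ and $|r\eta|<|t|$. When $X\cap B(x,\tau)$ is compact, cutting $B(x,\tau)$ into balls of radius $|r|$ gives

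$$
W_t(x,\eta)=|r|^{-n}\int_{B(x,\tau)}D_\xi(y,r)\,\psi\big(\langle x-y,\eta\rangle/t\big)\,dy .
$$

So $W$ is of class $\mathscr C^{\exp}$ by (I). We can therefore write it as a finite sum

$$
W_t(z)=\sum_i a_{i,t}(z)\,\psi\big(h_{i,t}(z)/t\big).\tag{4}
$$

Here the $h_{i,t}$ are definable families. Each $a_{i,t}$ is a constant times a product of factors $|f_t|$ and $\operatorname{ord}f_t$, with the $f_t$ taken from a finite list of definable families. Put

$$
L=\bigcup_iL(h_i),\qquad
\Lambda=\{(x,\eta)\in X\times F^n:\ (x,u\eta)\in L\text{ for all }u\in F^\times\}.
$$

Both sets are definable.

For example, the Dirac distribution at $0\in F$ has $W_t=\mathbf 1_{|x|\le|\tau|}\,\psi(x\eta/t)$. Here $h_t=x\eta$ and $dh_t-\alpha=x\,d\eta$, so $\Lambda=L=\{x=0\}$.

**Proposition 4.** *Every element of $\mathrm{WF}(\xi)$ has the form $(x_0,\eta_0|_{T_{x_0}X})$ with $(x_0,\eta_0)\in\Lambda$.*

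*Proof.* **Step 1: if $t_k\to0$, $z_k\to z_0$ and $W_{t_k}(z_k)\ne0$ for all $k$, then $z_0\in L$.**

Consider the following functions of $w\in\mathcal O^{2n}$, with parameter $b=(t,z)$:

$$
f_t(z+\tau w),\qquad g_{i,b}(w)=\frac{h_{i,t}(z+\tau w)-\tau\alpha_z(w)}{t}.
$$

By Lemma 2 they are all regular on a ball $B_b\subset\mathcal O^{2n}$ whose radius $\delta$ does not depend on $b$. By (3) and (4),

$$
W_t(z)=\sum_i a_{i,t}(z+\tau w)\,\psi(g_{i,b}(w))\qquad(w\in B_b),
$$

and the coefficients $a_{i,t}(z+\tau w)$ are constant on $B_b$.

Integrate this identity over $B_b$. If $W_t(z)\ne0$, then $\int_{B_b}\psi(g_{i,b})\ne0$ for some $i$. By (2), $|dg_{i,b}|<1/\delta$ on $B_b$. Taking any $w\in B_b$ and $z'=z+\tau w$, we find that $h_{i,t}$ is differentiable at $z'$ and

$$
|z'-z|\le|\tau|,\qquad|dh_{i,t}(z')-\alpha_z|<|t/\tau|/\delta .
$$

Both bounds tend to $0$ with $t$. Apply this to each $(t_k,z_k)$ and pass to a subsequence on which $i$ is constant. This gives $z_0\in L(h_i)$.

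**Step 2: points of the wave front set give such sequences.**

Take an element of $\mathrm{WF}(\xi)$ over $x_0$. Some coordinate projection $\pi:F^n\to F^{\dim X}$ is a chart of $X$ near $x_0$. Pulling back by $\pi$, regard covectors in this chart as elements of $F^n$. Let $\eta_0\in F^n$ correspond to the given covector, which is then $\eta_0|_{T_{x_0}X}$.

Let $\varepsilon>0$, and use the definition of $\mathrm{WF}(\xi)$ with $\lambda=-1/t$. It gives a function $\varphi\in\mathcal S(X)$, supported within $\varepsilon$ of $x_0$, such that for arbitrarily small $t$ there is $\eta$ with

$$
|\eta-\eta_0|<\varepsilon,\qquad\xi\big(\varphi\,\psi(-\langle\,\cdot\,,\eta\rangle/t)\big)\ne0 .
$$

For small $t$, the function $\varphi$ is a finite linear combination of indicator functions of compact sets $X\cap B(x,\tau)$ with $x\in\operatorname{supp}\varphi$. Hence $W_t(x,\eta)\ne0$ for one such $x$.

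Letting $\varepsilon\to0$, Step 1 gives $(x_0,\eta_0)\in L$. Since $\mathrm{WF}(\xi)$ is conic, the same argument applies to $(x_0,u\eta_0)$ for each $u\in F^\times$. So $(x_0,\eta_0)\in\Lambda$. ∎

## 6. Proof of the theorem

Call a definable manifold $Y\subset X$ *good* if $\eta|_{T_xY}=0$ for all $(x,\eta)\in\Lambda$ with $x\in Y$. By Proposition 4, the part of $\mathrm{WF}(\xi)$ over a good manifold lies in its conormal bundle. It therefore suffices to show that every definable set $Y\subset X$, and in particular $X$ itself, is a finite union of good manifolds.

We use induction on $m=\dim Y$. By (D) we may assume that $Y$ is a manifold. If $m=0$, it is good. Otherwise consider

$$
E=\{x\in Y:\ \eta|_{T_xY}\ne0\text{ for some }\eta\text{ with }(x,\eta)\in\Lambda\}.
$$

This set is definable, since $\eta|_{T_xY}=0$ means that $|\langle y-x,\eta\rangle|=o(|y-x|)$ as $y\to x$ in $Y$.

Suppose that $E$ has interior in $Y$. Locally inverting a coordinate projection gives a definable analytic parametrization $s\mapsto x(s)\in E$ of an open subset of $Y$ by a ball $U\subset F^m$. By (C), choose $\eta(s)$ definably with $(x(s),\eta(s))\in\Lambda$ and $\eta(s)|_{T_{x(s)}Y}\ne0$. By (D), after shrinking $U$ we may assume that $\eta$ is analytic. Then the one-form

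$$
\theta=\sum_j\eta_j(s)\,dx_j(s)
$$

vanishes nowhere on $U$.

The map $\gamma(s,u)=(x(s),u\eta(s))$ sends $U\times F^\times$ into $L$. Since $\gamma^*\alpha=u\theta$, the form

$$
\gamma^*d\alpha=du\wedge\theta+u\,d\theta
$$

vanishes nowhere: its contraction with $\partial/\partial u$ is $\theta$. But the finitely many definable sets $\gamma^{-1}(L(h_i))$ cover $U\times F^\times$, so one of them contains a ball. This contradicts Proposition 3.

Hence $E$ has no interior in $Y$, and $\dim\overline E<m$ by (D). The manifold $Y\setminus\overline E$ is good, and the induction hypothesis applies to $Y\cap\overline E$. This proves the theorem. ∎
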